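\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Time-periodic spherically symmetric wormholes with isotropic pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric wormholes of general relativity whose only source is a perfect fluid. We show that no everywhere static wormhole of this kind is geodesically complete, whatever its equation of state and its asymptotics. The obstruction disappears if the fluid may oscillate radially. Every static spherically symmetric metric can be approximated, together with its first derivatives and to any accuracy, by exact, smooth, time-periodic perfect fluid solutions with arbitrarily slow motion and controlled density and pressure. In particular, we obtain geodesically complete traversable wormholes with isotropic pressure, no thin shells, and two Schwarzschild ends of arbitrary masses. We also obtain such a wormhole, with negative mass, sustained by a finite body of fluid which is phantom throughout. No equation of state is prescribed in these constructions.
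\end{abstract}
\maketitle

\section{Introduction}

A traversable wormhole is usually built by choosing its redshift and shape functions and reading the matter content from Einstein's equations~\cite{MT}. The radial and lateral pressures found in this way are almost always different. It is therefore natural to ask whether a single perfect fluid can keep a spherical wormhole open.

Cataldo, Liempi and Rodr\'{\i}guez~\cite{CLR} examined this question for static metrics. They excluded zero-tidal-force wormholes, and they excluded power-law shape functions when $p=\omega\rho$. They also showed that a solution of Tolman~\cite{Tolman} contains a wormhole with isotropic pressure, which is not asymptotically flat. Bronnikov, Baleevskikh and Skvortsova~\cite{BBS} then proved that a static spherical wormhole with isotropic pressure cannot have $g_{tt}r^2\to\infty$ on both sides. This rules out two flat or anti-de Sitter ends, and explains why earlier models needed thin shells, which are anisotropic. Particular equations of state were explored in Refs.~\cite{Fay,KimLee}. The asymptotically flat exception proposed in Ref.~\cite{Fay} has a derivative of $g_{tt}r^2$ which diverges at the throat.

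Evolving wormholes have also been considered. The usual models multiply a static metric by a scale factor and remain anisotropic~\cite{KS,Evolving}. Maeda, Harada and Carr~\cite{MHC} describe self-similar perfect fluid wormholes, found numerically, but these start from a big bang and have Friedmann-like ends. We know of no spherical wormhole sustained by a perfect fluid alone that is both asymptotically flat and free of singularities.

Our aim is to prove that such wormholes exist, and that the redshift and shape functions can be prescribed at will, up to an arbitrarily small time-periodic correction. The mechanism is simple. A fluid moving radially with velocity $v$ adds $(\rho+p)v^2/(1-v^2)$ to the radial stress seen by observers at rest, and nothing to the lateral one. Rapid oscillations thus imitate an anisotropic source, although the pressure in the rest frame of the fluid is exactly isotropic.

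The idea that fast oscillations produce an effective stress tensor is due to Isaacson and Burnett~\cite{Burnett}, and exact constructions for other sources are given in Refs.~\cite{GW,HL}. We also borrow the cell-by-cell correction used in convex integration~\cite{Gromov}, and the control of the wave equation along its characteristics~\cite{Russell}. What has to be shown here is that the perfect fluid condition can be met exactly and for all time, with the oscillations confined to a given region.

Sec.~II contains the field equations. In Sec.~III we strengthen the static no-go results. In Sec.~IV we construct oscillating layers of perfect fluid. In Sec.~V we use them to prove the main result and to obtain complete wormholes. Sec.~VI gives a wormhole made of phantom fluid only.

\section{Field equations for spherically symmetric spacetimes}

We write the metric as
\begin{equation}\label{metric}
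ds^2=e^{2\phi(t,x)}(dt^2-dx^2)-r(t,x)^2\,d\Omega^2,\qquad r>0 .
\end{equation}
A static wormhole with redshift function $\phi(r)$ and shape function $b(r)$ takes this form with $dx=\pm e^{-\phi}(1-b/r)^{-1/2}dr$.

Let $\kappa=8\pi G$ and $\partial_\pm=\partial_x\pm\partial_t$. Let $p_r$ and $p_l$ be the radial and lateral stresses measured by observers at fixed $x$. Einstein's equations are
\begin{align}
A_\pm&\equiv\kappa\,T(\partial_\pm,\partial_\pm)=-\frac2r\left(\partial_\pm^2r-2\,\partial_\pm\phi\,\partial_\pm r\right),\label{E1}\\
\kappa e^{2\phi}p_r&=-\frac2r\left(r_{tt}-\phi_tr_t-\phi_xr_x\right)+\frac{r_x^2-r_t^2-e^{2\phi}}{r^2},\label{E2}\\
\kappa e^{2\phi}p_l&=\frac{r_{xx}-r_{tt}}{r}+\phi_{xx}-\phi_{tt}.\label{E3}
\end{align}
In terms of $z=\ln r$, $\xi=\phi+z$ and the anisotropy $q=\kappa e^{2\phi}(p_r-p_l)$, they give
\begin{align}
A_\pm&=-2\partial_\pm^2z-6(\partial_\pm z)^2+4\,\partial_\pm\xi\,\partial_\pm z,\label{A}\\
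q&=\xi_{tt}-\xi_{xx}-2z_{tt}-2z_x^2-4z_t^2+2\xi_tz_t+2\xi_xz_x-e^{2\xi-4z}.\label{q}
\end{align}
The four quantities $A_\pm$, $q$ and $p_l$ determine $T_{\mu\nu}$.

A perfect fluid $T_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}$ with radial velocity $v=dx/dt$ has
\[
A_\pm=k(1\mp v)^2,\qquad q=kv^2,\qquad p_l=p,\qquad k=\frac{\kappa e^{2\phi}(\rho+p)}{1-v^2}.
\]
Conversely, suppose that $A_+$ and $A_-$ are nonzero with a common sign $\varsigma$, and that
\begin{equation}\label{PF}
q=\varsigma\,Q(|A_+|,|A_-|),\qquad Q(a_1,a_2)\equiv\tfrac14\left(\sqrt{a_1}-\sqrt{a_2}\right)^2 .
\end{equation}
Then the source is a perfect fluid, with
\begin{equation}\label{fluid}
p=p_l,\qquad \kappa e^{2\phi}(\rho+p)=\varsigma\sqrt{A_+A_-},\qquad
v=\frac{\sqrt{|A_-|}-\sqrt{|A_+|}}{\sqrt{|A_-|}+\sqrt{|A_+|}}\in(-1,1).
\end{equation}
The Euler equations follow from the Bianchi identity.

For a static metric $A_+=A_-\equiv A=\kappa e^{2\phi}(\rho+p_r)$, and the source is a perfect fluid at rest exactly when $q=0$. If $z(x)$ is given, $q=0$ is a regular second order ordinary differential equation for $\xi$. This yields a gluing rule which we shall use several times. \emph{Two static solutions of $q=0$, with the same smooth $z(x)$, join smoothly at any point where their values of $\xi$ and $\xi_x$ agree.}

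\section{On static wormholes with isotropic pressure}

For a static metric put $f=e^{2\phi}$ and $d\sigma=f\,dx$, so that $\sigma$ is an affine parameter of radial light rays. With primes for $d/d\sigma$, Eqs.~(\ref{E1})--(\ref{E3}) become
\begin{align}
\kappa(\rho+p_r)&=-\frac{2fr''}{r},\qquad \kappa p_r=\frac{fr'^2+f'rr'-1}{r^2},\label{S1}\\
\kappa(p_l-p_r)&=\frac{f''}{2}+\frac{f(rr''-r'^2)+1}{r^2}=f\left(\xi''+2\phi'^2+e^{-2\xi}\right).\label{S2}
\end{align}
Isotropy therefore implies $\xi''\le-e^{-2\xi}$. The isotropy condition is equivalent to Eq.~(14) of Ref.~\cite{BBS}, where it is used at the critical points of $\xi$. We shall integrate it instead.

Place $\sigma=0$ at any sphere, of radius $r_0$. Normalize $t$ by $\phi(0)=0$, and orient $\sigma$ so that $\xi'(0)\le0$. For $\sigma>0$ we then have $\xi'<0$ and
\[
\left(\xi'^2-e^{-2\xi}\right)'=2\xi'\left(\xi''+e^{-2\xi}\right)\ge0 .
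\]
Hence $\xi'^2\ge e^{-2\xi}-r_0^{-2}$, that is, $[\arcsin(e^\xi/r_0)]'\le-1/r_0$. Since $e^\xi>0$, this forces $\sigma<\pi r_0/2$. We have proved the following.

\medskip\noindent\textbf{Result A.} \emph{A static region of the form~(\ref{metric}) with isotropic pressure ends within affine distance $\pi r_0/2$ of any sphere of radius $r_0$, on at least one side. In particular, no everywhere static spherical wormhole with isotropic pressure is null geodesically complete.}
\medskip

No asymptotic condition is needed. The constant is attained by the Einstein universe, $\phi=0$, $r=r_0\cos(\sigma/r_0)$. In the de Sitter examples of Ref.~\cite{BBS} the static region ends at horizons. In the Tolman wormhole of Ref.~\cite{CLR}, where $e^\phi=(r/r_0)^\beta$ with $\beta<-1$, the pressure grows as $r^{2j-2}$ with $j=(1+2\beta-\beta^2)/(1+\beta)>4$. Its two ends $r=\infty$ are thus curvature singularities at finite affine distance.

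A singularity is unavoidable if $p=\omega\rho$. Let $\sigma=0$ be a throat, that is, a strict minimum of $r$. There $\kappa p=-1/r_0^2$, so $\omega\neq0$. With $\nu=1+1/\omega$, the conservation law $p'=-(\rho+p)\phi'$ gives $\kappa p=-e^{-\nu\phi}/r_0^2$. Then
\[
r''=\frac{\nu}{2r_0^2}\,r\,e^{-(\nu+2)\phi},
\]
and the minimum requires $\nu>0$. Together with $p_l=p_r$, this is a regular system for $r$ and $f$. By Result A, its maximal solution stops at some $\sigma\le\pi r_0/2$.

If $\phi$ were bounded below up to that point, then $r$, $r'$ and $r''$ would be bounded. Since $f=e^{2\xi}/r^2\le1$, Eq.~(\ref{S2}) would bound $f''$, and the solution would continue. So $\phi$ is not bounded below, and $R_{\mu\nu}R^{\mu\nu}=\kappa^2(\rho^2+3p^2)$ is unbounded. Thus \emph{every maximally continued static spherical wormhole with $p=\omega\rho$ has a curvature singularity within affine distance $\pi r_0/2$ of its throat, whatever its shape function.}

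\section{On oscillating layers of perfect fluid}

We now allow the fluid to move. Hats will denote a given static metric, which we wish to imitate, and its anisotropic source. This section is devoted to the proof of the following statement.

\medskip\noindent\textbf{Result B.} \emph{Let $\hat g$ be smooth and static for $x_1\le x\le x_2$, with $\hat A\ne0$ and
\begin{equation}\label{ratio}
0<\theta_-\le\frac{\hat q}{\hat A}=\frac{\hat p_r-\hat p_l}{\hat\rho+\hat p_r}\le\theta_+<\frac12 .
\end{equation}
For every large integer $m$ there is a smooth perfect fluid metric on this interval, even in $t$ and of period $(x_2-x_1)/m$, with these properties.}
\begin{enumerate}
\item[(i)] \emph{Near $x_1$ and $x_2$ it is static and $z=\hat z$. At these two points $\xi=\hat\xi$ and $\xi_x=\hat\xi_x$.}
\item[(ii)] \emph{The differences $z-\hat z$ and $\xi-\hat\xi$, and their first derivatives, are uniformly $O(1/m)$.}
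\item[(iii)] \emph{$A_\pm$, and hence $\rho+p$, have the sign of $\hat A$.}
\end{enumerate}
\emph{Moreover, for each $\delta>0$ there is a number $\theta(\delta)\in(0,1/2)$, depending only on $\delta$, such that for $\theta_+\le\theta(\delta)$ one can also arrange}
\begin{equation}\label{small}
|A_\pm-\hat A|+|z_{tt}|\le\delta\,|\hat A| .
\end{equation}
\medskip

We shall choose, in this order, a pulse $P$, a number $n$ of repetitions, and the integer $m$. Constants called $C$ in this section depend only on $P$ and on a fixed bump function $\chi$.

\subsection{The equation in one cell}

Let $\ell$ be a multiple of $2\pi$, to be fixed below. Cut $[x_1,x_2]$ into $m$ cells of length $\epsilon\ell$. In the cell starting at $x_*$ put $x=x_*+\epsilon s$ and $t=\epsilon\tau$, and write $A_*=\hat A(x_*)$ and $\theta_*=\hat q(x_*)/A_*$. We look for
\begin{equation}\label{ansatz}
\xi=\hat\xi-\epsilon^2A_*X(\tau,s),\qquad z=\hat z-\tfrac12\epsilon^2A_*Y(\tau,s),
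\end{equation}
with $X$ and $Y$ of period $2\pi$ in $\tau$. Averages over a period are denoted by $\langle\,\cdot\,\rangle$.

With $D_\pm=\partial_s\pm\partial_\tau$, Eqs.~(\ref{A}) and (\ref{q}) give
\[
\frac{A_\pm}{A_*}=1+D_\pm^2Y+\epsilon R_\pm,\qquad
\frac{q}{A_*}=\theta_*+X_{ss}-X_{\tau\tau}+Y_{\tau\tau}-\epsilon R_0 .
\]
Here $R_\pm$ and $R_0$ are smooth functions of $x_*$, $\epsilon$, $s$, $X$, $Y$ and the \emph{first} derivatives of $X$ and $Y$. They do not contain $\tau$ explicitly. As long as $A_\pm/A_*>0$, the perfect fluid condition~(\ref{PF}) reads
\begin{equation}\label{cell}
X_{ss}-X_{\tau\tau}+Y_{\tau\tau}=Q\left(1+D_+^2Y+\epsilon R_+,\,1+D_-^2Y+\epsilon R_-\right)-\theta_*+\epsilon R_0 .
\end{equation}
We need a solution for which $Y=0$ and $X_\tau=0$ near both ends of the cell, and $X=X_s=0$ at both ends. The cells will then join smoothly by the gluing rule.

\subsection{A train of pulses}

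Take a smooth, positive, nonconstant $2\pi$-periodic function $a$ of mean $1$, and a periodic $\psi$ with $1+4\psi''=a$. Let $\zeta(s)\in[0,1]$ be smooth and supported in $(0,L)$, with $L$ a multiple of $2\pi$. It rises to $1$, stays there on a plateau, and falls back to $0$. The pulse is
\[
P(\tau,s)=\zeta(s)\left[\psi(s+\tau)+\psi(s-\tau)\right].
\]
We have $1+D_\pm^2P=1-\zeta+\zeta\,a(s\pm\tau)+O(|\zeta'|+|\zeta''|)$, which is positive if the ramps are slow enough. For $0\le\lambda\le1$ define
\[
\Theta(\lambda)=\frac1L\int_0^L\left\langle Q\left(1+\lambda D_+^2P,\,1+\lambda D_-^2P\right)\right\rangle ds .
\]
Since $Q(a_1,a_2)=\frac14(a_1+a_2)-\frac12\sqrt{a_1a_2}$ is convex, so is $\Theta$. It vanishes at $0$ and is positive elsewhere, so it is strictly increasing.

If the plateau is lengthened with the ramps fixed, then $\Theta(1)\to\frac12(1-\langle\sqrt a\rangle^2)$. By concentrating $a$ we can make $\langle\sqrt a\rangle$ as small as we like. We may therefore fix $P$ with $\Theta(1)>\theta_+$, using one and the same $P$ for all $\theta_+\le1/4$.

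Now put $L_n=L+2\pi/n$ and $\ell=2nL_n+2\pi$, which is a multiple of $2\pi$. For $\lambda=(\lambda_1,\lambda_2)\in[0,1]^2$ consider the train of $2n$ disjoint pulses
\[
Y_\lambda=\lambda_1\sum_{j=0}^{n-1}P(\tau,s-jL_n)+\lambda_2\sum_{j=n}^{2n-1}P(\tau,s-jL_n),
\]
and set
\[
Q_\lambda=Q\left(1+D_+^2Y_\lambda,\,1+D_-^2Y_\lambda\right),\qquad F_\lambda=Q_\lambda-\partial_\tau^2Y_\lambda-\theta_* .
\]
The waves emitted by a source $F$ are measured by its integrals along the characteristics,
\[
H_\pm[F](c)=\int_0^\ell\left(F-\langle F\rangle\right)(c\mp s,s)\,ds .
\]
These are periodic functions of $c$ with zero mean.

Each half of the train contributes to $H_\pm[F_\lambda]$ a sum $\sum_{j=0}^{n-1}H(c\mp2\pi j/n)$, where $H$ is the contribution of a single pulse. This $H$ has zero mean, and its $k$th Fourier coefficient is at most $C/k^2$. The sum retains only the harmonics that are nonzero multiples of $n$, each multiplied by $n$. Hence
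\begin{equation}\label{cancel}
|H_\pm[F_\lambda]|\le C/n .
\end{equation}

\subsection{Absorbing the remaining waves}

Let $\chi(s)$ be a mollification of $1/\pi$ times the indicator function of an interval of length $\pi$, with support inside $(\ell-2\pi,\ell)$. Then
\begin{equation}\label{chi}
\int\chi\,ds=1,\qquad\int\chi\,e^{2iks}\,ds=0\quad\text{for all integers }k\neq0 .
\end{equation}
Choose $d>0$ so that $Y_\lambda$ and $\chi$ are supported in $d<s<\ell-d$. Let $\mathcal B$ be the Banach space of continuous functions on the cell that are periodic in $\tau$, and independent of $\tau$ for $s\le d$ and for $s\ge\ell-d$. Its norm is
\[
\|F\|=\max|F|+\int_0^\ell\max_\tau|F|\,ds .
\]
For $F\in\mathcal B$, let $h_\pm$ be the periodic functions of zero mean with $h_\pm''=H_\pm[F]$. Define
\begin{align}
W[F]&=\chi(s)\left[h_+(\tau+s)+h_-(\tau-s)\right],\label{W}\\
X[F]&=\frac12\int_0^sds'\int_{\tau-s+s'}^{\tau+s-s'}\left(F-W_{\tau\tau}\right)(\tau',s')\,d\tau' .\label{X}
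\end{align}
These are bounded linear maps from $\mathcal B$ to $C^2$ and to $C^1$ respectively. The second derivatives of $W$ are at most $C\max|H_\pm[F]|$.

By d'Alembert's formula, $X_{ss}-X_{\tau\tau}+W_{\tau\tau}=F$ with $X=X_s=0$ at $s=0$, and
\[
D_\pm X(\tau,s)=\int_0^s\left(F-W_{\tau\tau}\right)(\tau\pm s\mp s',s')\,ds' .
\]
Eq.~(\ref{chi}) gives $\int\chi(s)H_\mp[F](c\mp2s)\,ds=0$, and therefore $H_\pm[W_{\tau\tau}]=H_\pm[F]$. It follows that $D_+X=D_-X=\int_0^s\langle F\rangle\,ds'$ for $s\ge\ell-d$. The same is obvious for $s\le d$. So $X$ is independent of $\tau$ near both ends of the cell.

\subsection{The exact solution}

We insert into Eq.~(\ref{cell})
\[
F=F_\lambda+Z,\qquad X=X[F],\qquad Y=Y_\lambda+W[F],
\]
with $Z\in\mathcal B$ unknown. The equation becomes
\begin{equation}\label{fix}
Z=\Phi(Z)\equiv Q\left(1+D_+^2Y+\epsilon R_+,\,1+D_-^2Y+\epsilon R_-\right)-Q_\lambda+\epsilon R_0 .
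\end{equation}
Near the ends $Y=0$ and $X_\tau=0$, so $\Phi(Z)\in\mathcal B$.

Consider the ball $\|Z\|\le1/n$. Since $|H_\pm[Z]|\le2\|Z\|$, Eq.~(\ref{cancel}) shows that the second derivatives of $W$ are at most $C/n$ there. For $\epsilon=0$ the disjointness of the supports of $Y_\lambda$ and $W$ gives
\[
\Phi(Z)=Q\left(1+D_+^2W,\,1+D_-^2W\right).
\]
This is supported in an interval of length $2\pi$, and $Q$ vanishes to second order at $(1,1)$. Hence $\|\Phi\|\le C/n^2$, and the derivative of $\Phi$ has norm at most $C/n$.

Fix $n$ large, which fixes $\ell$. The functions $X$ and $Y$ are then bounded in $C^1$ and $C^2$ on the ball. Switching on $\epsilon$ therefore changes $\Phi$ and its derivative by $O(\epsilon)$, uniformly in $\lambda$ and $x_*$. For large $m$ the arguments of $Q$ stay positive, $\|\Phi\|\le1/(2n)$, and $\Phi$ has Lipschitz constant at most $1/2$. So Eq.~(\ref{fix}) has a unique solution in the ball, and it depends continuously on $\lambda$. The reflection $\tau\to-\tau$ preserves the problem, so by uniqueness the solution is even in $\tau$.

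To see that it is smooth, replace $Y_\lambda(\tau,s)$ by $Y_\lambda(\tau+\alpha,s)$. The map $\Phi$ is a smooth function of $(\alpha,Z)$. By the implicit function theorem, its fixed point is a smooth $\mathcal B$-valued function of $\alpha$. By uniqueness this fixed point is $Z(\tau+\alpha,s)$, so all $\tau$-derivatives of $Z$ are continuous. Then $Y$ is smooth by Eq.~(\ref{W}), and all $\tau$-derivatives of $X$ and $X_s$ are continuous by Eq.~(\ref{X}). Eq.~(\ref{cell}) expresses $X_{ss}$ through these quantities, and induction on the number of $s$-derivatives shows that $X$ is smooth.

It remains to impose $X=X_s=0$ at $s=\ell$. Since $\langle X\rangle_{ss}=\langle F\rangle$, this means that $\int\langle F\rangle\,ds=\int s\langle F\rangle\,ds=0$. Write $\theta_i=\Theta(\lambda_i)$. Summing over the pulses and using $\|Z\|\le1/n$, we find
\begin{align*}
\frac1\ell\int_0^\ell\langle F\rangle\,ds&=\tfrac12\theta_1+\tfrac12\theta_2-\theta_*+O(1/n),\\
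\frac1{\ell^2}\int_0^\ell s\langle F\rangle\,ds&=\tfrac18\theta_1+\tfrac38\theta_2-\tfrac12\theta_*+O(1/n).
\end{align*}
The two conditions thus take the form $\theta_i=\theta_*+e_i(\theta_1,\theta_2)$, with $e_i$ continuous and $|e_i|\le C/n$. Let $n$ have been chosen so that $C/n\le\gamma\equiv\min\{\theta_-,\Theta(1)-\theta_+\}$. Brouwer's theorem then gives a solution in the square $|\theta_i-\theta_*|\le\gamma$.

The cells now join smoothly and (i) holds. The period $2\pi\epsilon$ divides $\epsilon\ell=(x_2-x_1)/m$. Property (ii) follows from Eq.~(\ref{ansatz}), and (iii) from the positivity of the arguments of $Q$.

Finally, $\theta_i\le2\theta_+$, so the amplitudes $\lambda_i$ tend to zero with $\theta_+$. The left side of Eq.~(\ref{small}), divided by $|\hat A|$, is at most $C\max\lambda_i+C/n+O(\epsilon)$. This is less than $\delta$ if $\theta_+$ is small and $n$ and $m$ are large. The proof of Result B is complete.

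\section{On wormholes with arbitrary redshift and shape functions}

If $\rho+p$ is allowed to take both signs, the restriction~(\ref{ratio}) can be removed. This is our main result.

\medskip\noindent\textbf{Result C.} \emph{For every $v_0\in(0,1)$ there is a constant $C(v_0)$ with the following property. Let $\hat g$ be any smooth static metric~(\ref{metric}) on an open interval of $x$, bounded or not. Let $T>0$, and let $\mathcal U$ be an open set containing the support of $\hat p_r-\hat p_l$. Let $\eta(x)$ and $\mu(x)$ be positive continuous functions with $|\hat\rho+\hat p_r|+|\hat p_r-\hat p_l|\le\mu$. Then there is a smooth perfect fluid solution~(\ref{metric}) on the same interval, even and $T$-periodic in $t$, such that}
\begin{enumerate}
\item[(i)] \emph{it coincides with $\hat g$ outside $\mathcal U$;}
\item[(ii)] \emph{$\phi-\hat\phi$, $\ln(r/\hat r)$ and their first derivatives are smaller than $\eta$ in absolute value;}
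\item[(iii)] \emph{$|v|\le v_0$ and $|\rho-\hat\rho|+|p-\hat p_r|\le C(v_0)\,\mu$.}
\end{enumerate}
\medskip

To prove it, we first replace $\hat g$ by a nearby static metric $\tilde g$ whose anisotropy is confined to layers satisfying Eq.~(\ref{ratio}). By Eq.~(\ref{fluid}) we can choose $\delta\in(0,1)$ so that Eq.~(\ref{small}) implies $|v|\le v_0$. Choose $K>2$ with $10/(K-2)\le\theta(\delta)$. Fix a smooth $U(s)$, supported in $(0,7)$, with $U''=1,-1,1$ on $[1,2]$, $[3,4]$, $[5,6]$ respectively.

Cover the support of $\hat q$ by a locally finite family of compact intervals in $\mathcal U$, with disjoint interiors and with endpoints that are rational multiples of $T$. We treat each interval separately, and cut it into equal cells of small length $7h$. In the cell starting at $x_*$ put $x=x_*+hs$. Let $\mu_*$ be the value of $\kappa e^{2\hat\phi}\mu$ at $x_*$, so that $|\hat A(x_*)|\le\mu_*$ and $|\hat q(x_*)|\le\mu_*$. Set
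\[
\tilde z=\hat z-\tfrac12K\mu_*h^2U(s),\qquad\tilde\xi=\hat\xi-\mu_*h^2V(s).
\]
Eqs.~(\ref{A}) and (\ref{q}) give
\[
\tilde A=\hat A(x_*)+K\mu_*U''+O(h),\qquad\tilde q=\hat q(x_*)+\mu_*V''+O(h),
\]
where each remainder is $h$ times a smooth function of $h$, $s$, $V$ and $V'$.

We prescribe $\tilde q/\mu_*=c_1,-10,c_3$ on the three unit intervals above, with $c_1,c_3\in[1,10]$, and $\tilde q=0$ elsewhere. This is an ordinary differential equation for $V$. For small $h$ it has a $C^1$, piecewise smooth solution on the cell with $V(0)=V'(0)=0$, which is continuous in $(c_1,c_3)$. The conditions $V(7)=V'(7)=0$ read
\[
c_i=5+\frac{7\hat q(x_*)}{2\mu_*}+O(h),\qquad i=1,3 .
\]
The leading term lies in $[3/2,17/2]$, so Brouwer's theorem solves them.

On each of the three layers $\tilde A$ has the sign of $\tilde q$, and $K-2\le|\tilde A|/\mu_*\le K+2$. Hence
\[
\frac1{K+2}\le\frac{\tilde q}{\tilde A}\le\frac{10}{K-2}\le\theta(\delta).
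\]
We apply Result B to $\tilde g$ on each layer. Since $h/T$ is rational, we can take $m$ as large as we wish with $T$ a multiple of $h/m$. At every endpoint of a layer or of a cell, the metric is static with $q=0$ on both sides, $z=\tilde z$ is smooth, and $\xi$ and $\xi_x$ match. By the gluing rule the resulting perfect fluid solution is smooth everywhere.

Property (i) holds by construction. Property (ii) holds if, on each interval of the cover, $h$ is small and $m$ is large. For (iii), note that $|A_\pm|$, $|q|$ and $|z_{tt}|$ are bounded by $\mu_*$ times a constant depending only on $K$ and $U$. By Eq.~(\ref{E2}), $p_r-\hat p_r$ equals $-2z_{tt}/(\kappa e^{2\phi})$ up to terms that tend to zero with $h$ and $1/m$. The bounds on $p=p_r-q/(\kappa e^{2\phi})$ and on $\rho$ now follow from Eq.~(\ref{fluid}). This proves Result C.

The approximation cannot be extended to second derivatives. Every perfect fluid has $|q|=Q(|A_+|,|A_-|)$, and a static $C^2$ limit would therefore have $\hat q=0$.

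The motion of the fluid is a true oscillation. As $v$ is odd in $t$, each flow line satisfies $x(-t)=x(t)$. In particular $x(-T/2)=x(T/2)$, so every fluid element returns to its place after one period.

\subsection{Complete asymptotically flat wormholes}

Let $\hat g$ be defined for all real $x$ as follows. Near $x=0$ it is any static throat with isotropic pressure, for instance the one of Ref.~\cite{CLR}. For large positive and negative $x$ it is the Schwarzschild metric, with arbitrary masses $M_+$ and $M_-$. In between we interpolate $\hat\phi$ and $\ln\hat r$ smoothly in any way. Result C, with $\mathcal U$ bounded and away from the throat, gives a smooth perfect fluid solution with the same throat and the same vacuum ends.

In this solution $\phi$ and the first derivatives of $\phi$ and $z$ are bounded, and $r$ is bounded away from zero. These facts imply completeness. Indeed, along a geodesic with angular momentum $J$ and squared tangent $\mathcal N$, the Euler--Lagrange equations give
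\[
\left(e^{2\phi}\dot t\,\right)^{\displaystyle\cdot}=\phi_t\Big(\mathcal N+\frac{J^2}{r^2}\Big)-z_t\frac{J^2}{r^2},\qquad
-\left(e^{2\phi}\dot x\right)^{\displaystyle\cdot}=\phi_x\Big(\mathcal N+\frac{J^2}{r^2}\Big)-z_x\frac{J^2}{r^2},
\]
where dots are affine derivatives. The right sides are bounded. Thus the tangent vector stays in a compact set over any bounded range of the parameter, and every geodesic is complete.

Causal curves obey $|dx|\le|dt|$, so the slices of constant $t$ are Cauchy surfaces. The light rays $t\pm x=\text{const}$ run from one end to the other, so there are no horizons. We conclude that \emph{for any masses $M_\pm$ there are smooth, geodesically complete, spherically symmetric traversable wormholes with two Schwarzschild ends, whose only source is a perfect fluid of compact spatial support moving arbitrarily slowly.}

Result C also applies to the geometries excluded in Ref.~\cite{CLR}. Take $\hat\phi=0$ and $b=r_0(r_0/r)^{N}$ with $N>-1$, the case $N=1$ being the Ellis wormhole. We may choose $\mu$ proportional to $\hat r^{-N-3}$, and $\eta$ decaying as fast as we like. The argument above shows that the resulting perfect fluid wormholes are complete, and their density and pressure are $O(r^{-N-3})$. Their Christoffel symbols, and hence any given bounded geodesic segment, are as close as desired to those of $\hat g$. Their tidal forces are bounded, but need not be small.

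\section{On a wormhole sustained by a phantom fluid}

The sign changes of $\rho+p$ in Sec.~V are not essential for the existence of wormholes. In the notation of Sec.~III, consider the static metric
\[
r^2=\sigma^2+r_0^2,\qquad f=1+6y-\tfrac43y^2,\qquad y=\frac{r_0}{r},
\]
on $|\sigma|\le\sqrt3\,r_0$, that is, for $1/2\le y\le1$. Eqs.~(\ref{S1}) and (\ref{S2}) give
\[
\kappa r_0^2(\hat\rho+\hat p_r)=-2fy^4,\qquad
\kappa r_0^2(\hat p_l-\hat p_r)=\tfrac13y^4(8y^2+9y-2),\qquad
\kappa r_0^2\,\hat p_r=\tfrac13y^4(1-4y^2).
\]
Thus $\hat A<0$ and
\[
\frac{\hat q}{\hat A}=\frac{8y^2+9y-2}{6+36y-8y^2}.
\]
The numerator is positive on $[1/2,1]$. The denominator minus twice the numerator is $10+18y-24y^2$, which is concave and equals $13$ and $4$ at the endpoints. So Eq.~(\ref{ratio}) holds.

At $r=2r_0$ we have $\hat p_r=0$, $f=11/3$, $df/dr=-7/(6r_0)$ and $|r'|=\sqrt3/2$. These are also the values taken there by
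\[
f=\frac43\left(1+\frac{7r_0}{2r}\right),\qquad|r'|=\frac{\sqrt3}{2},
\]
which is the Schwarzschild metric with $GM=-7r_0/4$ and a rescaled time. We attach this exterior on both sides, and apply Result B to the interior.

By property (i) of Result B, the metric remains $C^1$ and piecewise smooth across the two surfaces $r=2r_0$. Hence there are no thin shells. The pressure vanishes there and only the density jumps, as at the surface of a star of uniform density. The completeness argument of Sec.~V applies unchanged.

Inside the fluid $A_\pm<0$, so by Eq.~(\ref{E1}) the radius is a strictly convex function of the affine parameter on every radial light ray. Each such ray meets exactly one minimum of $r$, which is a flaring-out throat in the sense of Hochberg and Visser~\cite{HV}. We have obtained the following.

\medskip\noindent\textbf{Result D.} \emph{There is a time-periodic, geodesically complete, spherically symmetric traversable wormhole made of a finite body of perfect fluid with $\rho+p<0$ throughout, joined without thin shells to two Schwarzschild exteriors.}

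\section{Conclusions}

We have shown that isotropic pressure is incompatible with a complete, everywhere static spherical wormhole. This extends the no-go results of Refs.~\cite{CLR,BBS} to all asymptotic behaviours. It gives a sharp bound on the affine extent of the static region, and it shows that the linear equation of state always produces a singularity.

We have also shown that this incompatibility depends on exact staticity. An arbitrarily slow radial oscillation of the fluid removes it. Any redshift and shape functions can then be realized by exact perfect fluid solutions, up to a correction that is arbitrarily small together with its first derivatives. Among these solutions are complete wormholes with two flat ends, and such a wormhole can be sustained by phantom fluid alone.

These are existence results. The fluid violates the null energy condition at the throat. As in the general no-go theorem of Ref.~\cite{BBS}, no equation of state is assumed, and the density and pressure are those determined by the metric. We have not shown that they obey a single-valued or causal equation of state, nor that the solutions are stable. Whether a prescribed equation of state admits a periodic wormhole remains open.

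\begin{thebibliography}{99}
\bibitem{MT} M.~S. Morris and K.~S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{CLR} M. Cataldo, L. Liempi and P. Rodr\'{\i}guez, \emph{Static spherically symmetric wormholes with isotropic pressure}, arXiv:1604.04578.
\bibitem{Tolman} R.~C. Tolman, Phys. Rev. \textbf{55}, 364 (1939).
\bibitem{BBS} K.~A. Bronnikov, K.~A. Baleevskikh and M.~V. Skvortsova, \emph{Wormholes with fluid sources: A no-go theorem and new examples}, arXiv:1708.02324.
\bibitem{Fay} S. Fay, \emph{Phase space of static wormholes sustained by an isotropic perfect fluid}, arXiv:1912.12460.
\bibitem{KimLee} H.-C. Kim and Y. Lee, \emph{Spherically symmetric wormholes with anisotropic matter}, arXiv:1905.10050.
\bibitem{KS} S. Kar and D. Sahdev, \emph{Evolving Lorentzian wormholes}, arXiv:gr-qc/9506094.
\bibitem{Evolving} M. Cataldo \emph{et al.}, \emph{Evolving Lorentzian wormholes supported by phantom matter with constant state parameters}, arXiv:0810.2715.
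\bibitem{MHC} H. Maeda, T. Harada and B.~J. Carr, \emph{Cosmological wormholes}, arXiv:0901.1153.
\bibitem{Burnett} R.~A. Isaacson, Phys. Rev. \textbf{166}, 1272 (1968); G.~A. Burnett, J. Math. Phys. \textbf{30}, 90 (1989).
\bibitem{GW} S.~R. Green and R.~M. Wald, \emph{Examples of backreaction of small scale inhomogeneities in cosmology}, arXiv:1304.2318.
\bibitem{HL} C. Huneau and J. Luk, \emph{High-frequency backreaction for the Einstein equations under polarized $U(1)$ symmetry}, arXiv:1706.09501.
\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations} (Springer, Berlin, 1986).
\bibitem{Russell} D.~L. Russell, SIAM Rev. \textbf{20}, 639 (1978).
\bibitem{HV} D. Hochberg and M. Visser, Phys. Rev. D \textbf{58}, 044021 (1998).
\end{thebibliography}

\end{document}
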